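# A short proof of local asymptotic normality for spherical location under high concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paindaveine and Verdebout proved that rotationally symmetric location models on the sphere are locally asymptotically normal when the concentration diverges with the sample size at an arbitrary rate. We give a short proof of this theorem, based on two facts. First, a single rescaled observation is already close in quadratic mean to a Gaussian vector. Second, the Kullback–Leibler divergence between local alternatives is asymptotically no larger than the divergence carried by the sample mean, which forces the likelihood expansion. The proof needs no central limit theorem, no variance or fourth-moment expansion and no approximation of the score. It also removes one of the two additional hypotheses of the original theorem, and covers models with infinite Fisher information. The limit laws of the spherical mean and of the Watson and Wald statistics follow in a few lines.

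*MSC subject classifications.* Primary 62E20; secondary 62F05, 62F12, 62H11.

*Keywords and phrases.* Directional statistics, high concentration, Kullback–Leibler divergence, local asymptotic normality, quantile coupling.

## 1. Introduction

Observations that are directions are modelled as points of the unit sphere $\mathcal S^{p-1}$ of $\mathbb R^p$; see Mardia and Jupp (2000) for an account of the field. A standard model gives them a density proportional to $x\mapsto f(\kappa x'\theta)$, where $\theta\in\mathcal S^{p-1}$ is a location, $\kappa>0$ is a concentration and $f$ is a monotone angular function. The choice $f=\exp$ yields the Fisher–von Mises–Langevin (FvML) family. The location is usually estimated by the spherical mean and tested with the Watson or Wald statistic.

The behaviour of these procedures for fixed $\kappa$ is classical. Paindaveine and Verdebout (2017) treated the case $\kappa=\kappa_n\to0$. For large concentrations, Watson (1984) studied FvML samples of fixed size as $\kappa\to\infty$, using Gaussian approximations in the tangent space. Paindaveine and Verdebout (2020), hereafter PV, let $n$ and $\kappa_n$ diverge together for a wide class of functions $f$. Their main theorem (Theorem 5.1; we use the numbering of the arXiv version) is a local asymptotic normality (LAN) result with rate $(n\lambda_n)^{-1/2}$, where $\lambda_n=\kappa_nf'(\kappa_n)/f(\kappa_n)$. It underlies all their optimality statements.

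The proof in PV, which is the only one we know of, has three layers:

- (i) expansions of several moments of the cosine $X'\theta$, including a double-integral analysis of its variance;
- (ii) a Lindeberg argument for the central sequence, based on these expansions;
- (iii) a term-by-term analysis of the log-likelihood ratio, in which the score of $f$ is replaced by the FvML score under a dedicated hypothesis.

We replace (i) and (ii) by a Gaussian coupling of one observation. We replace (iii) by an upper bound on one number, the *mean* of minus the log-likelihood ratio. Apart from an assumption on a Taylor remainder that PV also make, this bound comes from the monotonicity of $zf'(z)/f(z)$. A reflection of the sphere then turns it into the LAN expansion. The hypothesis on the score is never used.

The tools have earlier sources. The change of variable in Appendix A.1 is the one in Lemma A.4(i) of PV. The use of quantile couplings for normalized sums goes back to Mallows (1972) and Bickel and Freedman (1981). The principle behind Theorem 5.1 is that of Kullback and Leibler (1951): a statistic that retains all the divergence is sufficient. We quantify it through the gap in a variational formula of Donsker–Varadhan type, the same gap that Nguyen, Wainwright and Jordan (2010) use to estimate likelihood ratios. No result of these papers is assumed below.

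Section 2 sets up the model and states the coupling. Sections 3 and 4 recover the results of PV on estimation and testing. Section 5 contains the LAN theorem, and Section 6 concludes. All proofs are in the appendix. The complete proof of the LAN theorem consists of Appendices A.1 and A.3.

## 2. High concentration

Let $f:\mathbb R\to[0,\infty)$ be non-decreasing, and increasing on $[0,\infty)$. By Lebesgue's theorem, $f'$ exists almost everywhere, is non-negative and satisfies $\int_x^yf'\le f(y)-f(x)$ for $x<y$. Put $\varphi_f=f'/f$ wherever this is defined, $\varphi_f=0$ elsewhere, and $\psi(z)=z\varphi_f(z)$. The class $\mathcal F$ of PV consists of those $f$ that satisfy two further conditions. First, for some $M>0$, $f$ is differentiable on $(M,\infty)$, and $\psi$ is non-decreasing there and tends to infinity. Second, for all $\xi,\zeta>-1$,

$$
\int_{-1}^1(1-s)^\xi(1+s)^\zeta\Big|\frac{f(\kappa s)}{f(\kappa)}-e^{-(1-s)\psi(\kappa)}\Big|\,ds=o\big(\psi(\kappa)^{-\xi-1}\big)\qquad(\kappa\to\infty).\tag{2.1}
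$$

Throughout, $p\ge2$, $f\in\mathcal F$ and an arbitrary sequence $\kappa_n\to\infty$ are fixed. Limits are as $n\to\infty$, and $n$ is large enough that $\kappa_n\ge2M$ and $\psi(\kappa_n)>0$. Write

$$
\lambda_n=\psi(\kappa_n),\qquad \nu_n=(n\lambda_n)^{-1/2},\qquad a=\frac{p-1}2,\qquad \Gamma_\theta=I_p-\theta\theta',
$$

$$
w(s)=(1-s^2)^{a-1},\qquad F_n(s)=\frac{f(\kappa_ns)}{f(\kappa_n)},\qquad J_n=\int_{-1}^1w(s)F_n(s)\,ds.
$$

Under ${\rm P}^{(n)}_\theta$, the observations $X_{n1},\dots,X_{nn}$ are independent, with density proportional to $f(\kappa_nx'\theta)$ with respect to surface measure. We use the tangent-normal decomposition, always taken at the true location:

$$
X_{ni}=u_{ni}\theta+v_{ni}S_{ni},\qquad u_{ni}=X_{ni}'\theta,\qquad v_{ni}=(1-u_{ni}^2)^{1/2}.
$$

Here $u_{ni}$ has density $wF_n/J_n$ on $[-1,1]$, and $S_{ni}$ is independent of $u_{ni}$ and uniform on the unit sphere of $\theta^\perp$. The rescaled tangent components and their normalized sum are

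$$
Y_{ni}=\sqrt{\lambda_n}\,v_{ni}S_{ni},\qquad \Delta^{(n)}_\theta=\frac1{\sqrt n}\sum_{i=1}^nY_{ni}=\nu_n^{-1}\Gamma_\theta\bar X_n .
$$

**Theorem 2.1.** *Let $(\theta_n)$ be any sequence in $\mathcal S^{p-1}$. Under ${\rm P}^{(n)}_{\theta_n}$:*

*(i) $\lambda_n^aJ_n$ has a finite positive limit, and ${\rm E}[1-u_{n1}]\to0$;*

*(ii) there are $\mathcal N(0,\Gamma_{\theta_n})$ vectors $Z_{ni}$ such that the pairs $(Y_{ni},Z_{ni})$, $i=1,\dots,n$, are i.i.d. and ${\rm E}\|Y_{n1}-Z_{n1}\|^2\to0$.*

The differences $Y_{ni}-Z_{ni}$ are centered and i.i.d., so their normalized sum has second moment ${\rm E}\|Y_{n1}-Z_{n1}\|^2$. Hence, with $\bar u_n=n^{-1}\sum_iu_{ni}$,

$$
\bar X_n=\bar u_n\theta_n+\nu_n\Delta^{(n)}_{\theta_n},\qquad \bar u_n=1+o_{\rm P}(1),\qquad \Delta^{(n)}_{\theta_n}=\frac1{\sqrt n}\sum_{i=1}^nZ_{ni}+o_{\rm P}(1).\tag{2.2}
$$

The last normalized sum is exactly $\mathcal N(0,\Gamma_{\theta_n})$.

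## 3. Point estimation

Let $\hat\theta_n=\bar X_n/\|\bar X_n\|$ be the spherical mean. For a unit vector $\vartheta$, let $s_n(\vartheta)=\{1-n^{-1}\sum_i(X_{ni}'\vartheta)^2\}^{1/2}$. The following statement gathers Theorems 3.1–3.3 of PV.

**Theorem 3.1.** *Under ${\rm P}^{(n)}_\theta$,*

$$
\sqrt{n\lambda_n}\,(\hat\theta_n-\theta)=\Delta^{(n)}_\theta+o_{\rm P}(1)\xrightarrow{\mathcal D}\mathcal N(0,\Gamma_\theta),
$$

*and both $n\lambda_n\{1-(\theta'\hat\theta_n)^2\}$ and $2n\lambda_n(1-\theta'\hat\theta_n)$ converge in law to $\chi^2_{p-1}$. The three limit laws are unchanged if $\lambda_n$ is replaced by $(p-1)/s_n^2(\hat\theta_n)$.*

## 4. Hypothesis testing

The Watson and Wald statistics for $\mathcal H_0:\theta=\theta_0$ are, respectively,

$$
W_n=\frac{n(p-1)\,\bar X_n'\Gamma_{\theta_0}\bar X_n}{s_n^2(\theta_0)},\qquad W_n^*=\frac{n(p-1)(\bar X_n'\theta_0)^2\,\hat\theta_n'\Gamma_{\theta_0}\hat\theta_n}{s_n^2(\theta_0)}.
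$$

The next result is Theorem 4.1 of PV. The null case is $\tau_n\equiv0$.

**Theorem 4.1.** *Suppose that $\theta_n=\theta_0+\nu_n\tau_n\in\mathcal S^{p-1}$ and $\tau_n\to\tau$. Under ${\rm P}^{(n)}_{\theta_n}$, we have $W_n^*=W_n+o_{\rm P}(1)$, and $W_n$ converges in law to the non-central chi-square distribution $\chi^2_{p-1}(\|\tau\|^2)$.*

## 5. Local asymptotic normality

Fix $\theta\in\mathcal S^{p-1}$ and a bounded sequence $(\tau_n)$ such that $\theta_n=\theta+\nu_n\tau_n\in\mathcal S^{p-1}$. Put $t_n=\|\tau_n\|$. PV assume that $f$ lies in their class $\mathcal F_{\rm LAN}(p,\kappa_n,t_n)$, which adds two conditions to those defining $\mathcal F$. The first concerns the score: as $\kappa\to\infty$,

$$
\int_{-1}^1\{\varphi_f(\kappa s)-\varphi_f(\kappa)\}^2\,w(s)\frac{f(\kappa s)}{f(\kappa)}\,ds=o\big(\kappa^{-(p+1)/2}\varphi_f(\kappa)^{-(p-3)/2}\big).\tag{5.1}
$$

The second concerns a Taylor remainder: for both signs,

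$$
\int_{-1}^1\!\int_0^1\big|\log f(\kappa_ns+h_n^\pm)-\log f(\kappa_ns)-h_n^\pm\varphi_f(\kappa_ns)\big|\,w(s)F_n(s)\,dG_p(\beta)\,ds=o\Big(\frac1{n\lambda_n^a}\Big).\tag{5.2}
$$

Here $G_p$ is the ${\rm Beta}(\frac12,\frac{p-2}2)$ law (the point mass at $1$ if $p=2$), and

$$
h_n^\pm=h_n^\pm(s,\beta)=\kappa_n\nu_nt_n\Big\{-\tfrac12\nu_nt_ns\pm\big[(1-\tfrac14\nu_n^2t_n^2)(1-s^2)\beta\big]^{1/2}\Big\}.
$$

Let $\Lambda_n=\log(d{\rm P}^{(n)}_{\theta_n}/d{\rm P}^{(n)}_\theta)$, and let $K_n={\rm E}[-\Lambda_n]$, computed under ${\rm P}^{(n)}_\theta$, be the Kullback–Leibler divergence. In place of (5.1) and (5.2), we only need

$$
K_n\le\tfrac12t_n^2+o(1).\tag{5.3}
$$

**Lemma 5.1.** *Condition (5.2) implies (5.3).*

**Theorem 5.1.** *Let $p\ge2$, $f\in\mathcal F$ and $\kappa_n\to\infty$, and let $(\tau_n)$ be as above. Assume (5.3), which holds in particular if $f\in\mathcal F_{\rm LAN}(p,\kappa_n,\|\tau_n\|)$. Then, under ${\rm P}^{(n)}_\theta$,*

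$$
\Lambda_n=\tau_n'\Delta^{(n)}_\theta-\tfrac12\tau_n'\Gamma_\theta\tau_n+o_{\rm P}(1)\qquad\text{and}\qquad\Delta^{(n)}_\theta\xrightarrow{\mathcal D}\mathcal N(0,\Gamma_\theta).
$$

This contains Theorem 5.1 of PV and shows that (5.1) can be deleted from it. The optimality of the spherical mean and of the two tests follows from it as in Section 5 of PV.

The weaker assumption makes a difference in the main example of PV, namely $f_b(z)=\exp(z^b)$ with $z^b={\rm sgn}(z)|z|^b$. They obtain LAN for $b\ge1$, and for $\frac12<b<1$ under a growth condition on $\kappa_n$. For $b\le\frac12$, the integral in (5.1) diverges at $s=0$, and so does the Fisher information.

**Proposition 5.1.** *For every $b>0$, $f_b\in\mathcal F$. Condition (5.3) holds for every sequence $\kappa_n\to\infty$ if $b>\frac12$. If $0<b\le\frac12$, it holds provided that $\kappa_n^b/\log n\to\infty$.*

## 6. Wrap up

The two parts of the LAN theorem have separate causes. The central sequence is asymptotically normal because each rescaled observation is, and averaging only preserves this. The likelihood expansion holds because the sample mean already accounts for a divergence of $\frac12\|\tau_n\|^2$, while the whole sample has asymptotically no more. Arguing in this way shortens the proof and removes the condition on the score. For $f_b$, it also removes the growth restriction when $\frac12<b<1$ and gives LAN in the range $b\le\frac12$.

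## Appendix A: Proofs

### A.1. Proof of Theorem 2.1

(i) The variable $T_n=\lambda_n(1-u_{n1})$ has density proportional to

$$
q_n(y)=y^{a-1}(2-y/\lambda_n)^{a-1}F_n(1-y/\lambda_n)\,\mathbb I[0<y<2\lambda_n],
$$

and $\int q_n=\lambda_n^aJ_n$. We claim that

$$
\int_0^\infty(1+y)\,\big|q_n(y)-2^{a-1}y^{a-1}e^{-y}\big|\,dy\to0.\tag{A.1}
$$

By (2.1) with $\zeta=a-1$ and $\xi\in\{a-1,a\}$, replacing $F_n(1-y/\lambda_n)$ by $e^{-y}$ in $q_n$ changes this integral by $o(1)$. After the replacement, the part over $(0,\lambda_n)$ tends to zero by dominated convergence, since $1\le2-y/\lambda_n\le2$ there. The remaining part is $O(\lambda_n^{a+1}e^{-\lambda_n})$. This proves (A.1).

It follows that $\lambda_n^aJ_n$ has a finite positive limit, that $2T_n\xrightarrow{\mathcal D}\chi^2_{p-1}$, and that ${\rm E}[2T_n]\to p-1$. In particular ${\rm E}[1-u_{n1}]\to0$.

(ii) Since $\|Y_{n1}\|^2=T_n(2-T_n/\lambda_n)\le2T_n$, we have $\|Y_{n1}\|\xrightarrow{\mathcal D}\chi_{p-1}$ and $\limsup{\rm E}\|Y_{n1}\|^2\le p-1$. Let $A_n$ and $A$ be the quantile functions of $\|Y_{n1}\|$ and $\chi_{p-1}$. Then $A_n\to A$ on $(0,1)$, and Fatou's lemma gives $\liminf\int A_nA\ge\int A^2=p-1$. Expanding the square yields $\int(A_n-A)^2\to0$.

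Let $U_{ni}$ be the continuous distribution function of $\|Y_{ni}\|$, evaluated at $\|Y_{ni}\|$. This variable is uniform and independent of $S_{ni}$, and $Y_{ni}=A_n(U_{ni})S_{ni}$ almost surely. Therefore $Z_{ni}=A(U_{ni})S_{ni}$ is $\mathcal N(0,\Gamma_{\theta_n})$, and ${\rm E}\|Y_{n1}-Z_{n1}\|^2=\int(A_n-A)^2\to0$. $\square$

### A.2. Proofs of Theorems 3.1 and 4.1

Both proofs use one preliminary fact.

**Lemma A.1.** *Under ${\rm P}^{(n)}_{\theta_n}$, any random unit vectors $\vartheta_n=\theta_n+O_{\rm P}(\nu_n)$ satisfy $\lambda_ns_n^2(\vartheta_n)=p-1+o_{\rm P}(1)$.*

*Proof.* We have $s_n(\vartheta)=(n^{-1}\sum_i\|\Gamma_\vartheta X_{ni}\|^2)^{1/2}$, and $\vartheta\mapsto\Gamma_\vartheta$ is $2$-Lipschitz on the sphere in operator norm. Minkowski's inequality gives

$$
\Big|\sqrt{\lambda_n}\,s_n(\vartheta_n)-\Big(\frac1n\sum_i\|Z_{ni}\|^2\Big)^{1/2}\Big|\le2\sqrt{\lambda_n}\,\|\vartheta_n-\theta_n\|+\Big(\frac1n\sum_i\|Y_{ni}-Z_{ni}\|^2\Big)^{1/2}=o_{\rm P}(1).
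$$

Since $\sum_i\|Z_{ni}\|^2$ is $\chi^2_{n(p-1)}$, the result follows. $\square$

*Proof of Theorem 3.1.* Write $\Delta=\Delta^{(n)}_\theta$, which is orthogonal to $\theta$. By (2.2), $\|\bar X_n\|=1+o_{\rm P}(1)$ and

$$
\|\bar X_n\|-\bar u_n=\frac{\nu_n^2\|\Delta\|^2}{\|\bar X_n\|+\bar u_n}=O_{\rm P}(\nu_n^2).
$$

Hence

$$
\hat\theta_n-\theta=\frac{\nu_n\Delta-(\|\bar X_n\|-\bar u_n)\theta}{\|\bar X_n\|}=\nu_n\{\Delta+o_{\rm P}(1)\}.
$$

The chi-square limits follow from $1-(\theta'\hat\theta_n)^2=\|\Gamma_\theta(\hat\theta_n-\theta)\|^2$ and $2(1-\theta'\hat\theta_n)=\|\hat\theta_n-\theta\|^2$. Lemma A.1 gives the last claim. $\square$

*Proof of Theorem 4.1.* Since $\|\theta_n\|=1$, we have $\theta_0'\tau=0$. By (2.2),

$$
\nu_n^{-1}\Gamma_{\theta_0}\bar X_n=\bar u_n\Gamma_{\theta_0}\tau_n+\Gamma_{\theta_0}\Delta^{(n)}_{\theta_n}\xrightarrow{\mathcal D}\mathcal N(\tau,\Gamma_{\theta_0}).
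$$

By Lemma A.1, $W_n$ is the squared norm of this vector times $1+o_{\rm P}(1)$. Finally, $W_n^*=(\theta_0'\hat\theta_n)^2W_n$, and $\hat\theta_n\to\theta_0$ in probability by (2.2). $\square$

### A.3. Proofs of Lemma 5.1 and Theorem 5.1

From now on, probabilities and expectations are under ${\rm P}^{(n)}_\theta$ unless indicated otherwise. We write $X=u\theta+vS$ for $X_{n1}$, and $\ell_n=\log f(\kappa_nX'\theta_n)-\log f(\kappa_nu)$. The normalizing constant does not depend on the location, so $K_n=n{\rm E}[-\ell_n]$. From $\|\theta_n\|=1$ we get

$$
\tau_n'\theta=-\tfrac12\nu_nt_n^2,\qquad \tau_n'\Gamma_\theta\tau_n=t_n^2(1-\tfrac14\nu_n^2t_n^2).\tag{A.2}
$$

*Proof of Lemma 5.1.* Let $r_n=\ell_n-\kappa_n\nu_n\varphi_f(\kappa_nu)\,\tau_n'X$. The square of a coordinate of a uniform point of $\mathcal S^{p-2}$ has law $G_p$. So, by (A.2), the conditional law of $\kappa_n\nu_n\tau_n'X$ given $u=s$ is that of $h_n^\pm(s,\beta)$, with $\beta\sim G_p$ and an independent fair sign. Thus $J_n{\rm E}|r_n|$ is the average of the two integrals in (5.2), and Theorem 2.1(i) gives $n{\rm E}|r_n|\to0$.

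By (A.2) again,

$$
-\ell_n=-r_n+\frac{t_n^2}{2n}\,\frac{\psi(\kappa_nu)}{\lambda_n}-\kappa_n\nu_n\varphi_f(\kappa_nu)\,v\,\tau_n'S .
$$

The last term is integrable, because ${\rm E}[\kappa_n\varphi_f(\kappa_nu)v]\le J_n^{-1}\int_{-1}^1F_n'\le J_n^{-1}$. It has mean zero because $S$ is centered and independent of $u$.

For the middle term, $\psi(\kappa_nu)\le\lambda_n$ when $\kappa_nu>M$, by monotonicity of $\psi$, and $\psi(\kappa_nu)\le0$ when $u\le0$. On the remaining range, $M/\kappa_n\le\frac12$ and $sw(s)\le1$ on $[0,\frac12]$, so

$$
{\rm E}\big[\psi(\kappa_nu)\,\mathbb I[0<\kappa_nu\le M]\big]=\frac1{J_n}\int_0^{M/\kappa_n}sw(s)F_n'(s)\,ds\le\frac{F_n(1/2)}{J_n}\le\Big(\int_{1/2}^1w\Big)^{-1}.
$$

Therefore $K_n\le n{\rm E}|r_n|+\frac12t_n^2\{1+O(1/\lambda_n)\}$, which gives (5.3). $\square$

*Proof of Theorem 5.1.* The limit law of $\Delta^{(n)}_\theta$ is contained in (2.2). Put $L_n=\nu_n^{-1}\tau_n'\bar X_n$. By (2.2) and (A.2),

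$$
L_n=\tau_n'\Delta^{(n)}_\theta-\tfrac12t_n^2\bar u_n=\tau_n'\Delta^{(n)}_\theta-\tfrac12\tau_n'\Gamma_\theta\tau_n+o_{\rm P}(1).
$$

It remains to prove that $\Lambda_n-L_n=o_{\rm P}(1)$. Passing to subsequences, we may assume that $\tau_n$ converges, to a vector of norm $t$, say. Then $L_n\xrightarrow{\mathcal D}L\sim\mathcal N(-t^2/2,t^2)$, and ${\rm E}[e^L]=1$.

The reflection in the hyperplane $\tau_n^\perp$ (the identity if $\tau_n=0$) exchanges $\theta$ and $\theta_n$. Applied to all observations, it maps ${\rm P}^{(n)}_\theta$ to ${\rm P}^{(n)}_{\theta_n}$ and changes the sign of $L_n$. Write $[x]_m=\max(-m,\min(x,m))$, an odd function of $x$. A change of measure followed by this reflection gives

$$
{\rm E}\big[e^{\Lambda_n-[L_n]_m}\big]\le{\rm E}_{\theta_n}\big[e^{-[L_n]_m}\big]={\rm E}\big[e^{[L_n]_m}\big].
$$

Let $\rho(x)=e^x-1-x\ge0$. For large $n$, $\Lambda_n$ is integrable, since ${\rm E}[e^{\Lambda_n}]\le1$ and $K_n<\infty$. Hence

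$$
{\rm E}\big[\rho(\Lambda_n-[L_n]_m)\big]\le{\rm E}\big[e^{[L_n]_m}-1+[L_n]_m\big]+K_n .
$$

By weak convergence and (5.3), the upper limit of the right-hand side is at most

$$
\delta_m={\rm E}\big[e^{[L]_m}-1+[L]_m\big]+\tfrac12t^2 .
$$

By dominated convergence, $\delta_m\to1-1-\frac12t^2+\frac12t^2=0$ as $m\to\infty$. For $\varepsilon>0$, we have $\rho(x)\ge\rho(-\varepsilon)>0$ whenever $|x|\ge\varepsilon$, so Markov's inequality yields

$$
\limsup_{n\to\infty}{\rm P}\big[|\Lambda_n-L_n|>\varepsilon\big]\le{\rm P}[|L|\ge m]+\frac{\delta_m}{\rho(-\varepsilon)}.
$$

Letting $m\to\infty$ completes the proof. $\square$

### A.4. Proof of Proposition 5.1

Here $\psi(\kappa)=b\kappa^b$ for $\kappa>0$, so membership in $\mathcal F$ reduces to (2.1). With $\lambda=\psi(\kappa)$,

$$
\frac{f_b(\kappa s)}{f_b(\kappa)}=e^{-\lambda(1-s)g(s)},\qquad g(s)=\frac{1-s^b}{b(1-s)}.
$$

Setting $g(1)=1$ makes $g$ continuous on $[-1,1]$, with minimum $\gamma\in(0,1]$. The left-hand side of (2.1), multiplied by $\lambda^{\xi+1}$, equals

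$$
\int_0^{2\lambda}y^\xi(2-y/\lambda)^\zeta\,\big|e^{-yg(1-y/\lambda)}-e^{-y}\big|\,dy .
$$

The part over $(0,\lambda)$ tends to zero by dominated convergence, and the rest is $O(\lambda^{\xi+1}e^{-\gamma\lambda})$. Thus $f_b\in\mathcal F$.

We turn to (5.3), writing $x_-=\max(-x,0)$. The reflection of Appendix A.3 changes the sign of $\ell_n$, so ${\rm E}[-\ell_n\mathbb I[\ell_n>0]]={\rm E}[\ell_ne^{\ell_n}\mathbb I[\ell_n<0]]$. Hence

$$
K_n=n{\rm E}\big[\ell_n(e^{\ell_n}-1)\,\mathbb I[\ell_n<0]\big]\le n{\rm E}\big[(\ell_n)_-^2\big].
$$

Write $\sqrt n\,\ell_n=D_nV_n$, where

$$
V_n=\sqrt{\lambda_n}\,\tau_n'X=\tau_n'Y_{n1}-\frac{t_n^2u}{2\sqrt n},\qquad D_n=\frac{(X'\theta_n)^b-u^b}{b(X'\theta_n-u)}\ge0,
$$

with $D_n=|u|^{b-1}$ if the denominator vanishes. If $b\ge1$, then $D_n\le1$. If $b<1$, then $D_n\le(2/b)|u|^{b-1}$, by homogeneity and the inequality $|1-y^b|\le2|1-y|$ for $y\in\mathbb R$. Also, $D_n\to1$ in probability, since both $u$ and $X'\theta_n$ tend to one.

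By Theorem 2.1(ii), $V_n-\tau_n'Z_{n1}\to0$ in quadratic mean, so $(V_n^2)$ is uniformly integrable. As $D_n$ is uniformly bounded on $\{u\ge\frac12\}$,

$$
n{\rm E}\big[(\ell_n)_-^2\,\mathbb I[u\ge\tfrac12]\big]={\rm E}\big[(\tau_n'Z_{n1})_-^2\big]+o(1)=\tfrac12t_n^2+o(1).
$$

On $[-1,\frac12)$, the density of $u$ is at most $C\lambda_n^ae^{-\gamma\lambda_n/2}w$, by Theorem 2.1(i), where $C$ denotes a generic constant. If $b>\frac12$, we use $n\ell_n^2\le C\lambda_n(1+|u|^{2b-2})$ and the integrability of $|s|^{2b-2}w(s)$ to get

$$
n{\rm E}\big[\ell_n^2\,\mathbb I[u<\tfrac12]\big]=O(\lambda_n^{a+1}e^{-\gamma\lambda_n/2})=o(1).
$$

If $b\le\frac12$, the bound $|\ell_n|\le2\kappa_n^b$ shows that the same quantity is $O(n\lambda_n^{a+2}e^{-\gamma\lambda_n/2})$. This is $o(1)$ when $\kappa_n^b/\log n\to\infty$. $\square$
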